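\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\bbR}{{\mathbb{R}}}
\newcommand{\bbZ}{{\mathbb{Z}}}
\newcommand{\bbC}{{\mathbb{C}}}
\newcommand{\bbP}{{\mathbb{P}}}
\newcommand{\bbE}{{\mathbb{E}}}
\newcommand{\calS}{{\mathcal S}}
\newcommand{\calG}{{\mathcal G}}
\newcommand{\calR}{{\mathcal R}}
\newcommand{\mean}[1]{\left\langle #1 \right\rangle}
\newcommand{\ti}{\tilde}
\newcommand{\veps}{\varepsilon}
\newcommand{\vphi}{\varphi}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\title[Stability of Spectral Dimension]{Stability of the Hausdorff Dimension of
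Spectral Measures Under Square Summable Random Perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that independent, mean zero perturbations with summable variances
almost surely preserve the local Hausdorff dimension of the spectral measures
of a half-line discrete Schr\"odinger operator, at almost every energy. The
background potential is arbitrary, and nothing is assumed about the solutions.
The sum of the first $N$ variances may even grow like $(\ln N)^{1-\delta}$,
while the result is false if it grows like $\ln N$. Thus $n^{-1/2}$ is a
threshold of decay common to all dimensions between zero and one.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the operators
\begin{equation}\label{H}
(H_\theta\psi)(n)=\psi(n+1)+\psi(n-1)+b(n)\psi(n),\qquad
\psi(0)=-\tan(\theta)\psi(1),
\end{equation}
on $\ell^2(\bbZ_+)$, where $\bbZ_+=\{1,2,\ldots\}$ and $|\theta|<\pi/2$. The
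potential $\{b(n)\}$ is any real sequence, bounded or not. We write $\mu_\theta$
for the spectral measure of the cyclic vector $\delta_1$. Our question is what
happens to the continuity properties of $\mu_\theta$ when $b$ is replaced by
$b+\ti b_\omega$. Throughout, the $\ti b_\omega(n)$ are independent real random
variables on a probability space $(\Omega,P)$, with
\[
\big\langle\ti b_\omega(n)\big\rangle=0,\qquad
\big\langle\ti b_\omega(n)^2\big\rangle=\sigma_n^2<\infty ,
\]
where $\mean{\,\cdot\,}$ is integration against $P$. Objects that belong to the
perturbed potential carry the subscript $\omega$.

The properties in question are measured by the \emph{local Hausdorff dimension}
\[
\dim_\mu(E)=\liminf_{\veps\to0}\frac{\ln\mu((E-\veps,E+\veps))}{\ln\veps}.
\]
With respect to $\alpha$-dimensional Hausdorff measure, $\mu$ is continuous on
the set where $\dim_\mu>\alpha$ and singular on the set where $\dim_\mu<\alpha$.
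The dimension can be read off the solutions of
\begin{equation}\label{difference}
\vphi(n+1)+\vphi(n-1)+b(n)\vphi(n)=E\vphi(n),\qquad n\ge1,
\end{equation}
which are generated by the transfer matrices
\[
T^E(n)=S^E(n)\cdots S^E(1),\qquad
S^E(n)=\begin{pmatrix}E-b(n)&-1\\1&0\end{pmatrix}.
\]
Put $\|\vphi\|_L^2=\sum_{n=1}^L|\vphi(n)|^2$. A nonzero solution $\vphi_1$ is
\emph{subordinate} if $\|\vphi_1\|_L/\|\vphi_2\|_L\to0$ for a linearly
independent solution $\vphi_2$. Set
\[
\beta(E)=\liminf_{L\to\infty}\frac{\ln\|\vphi_1\|_L}{\ln\|\vphi_2\|_L}
\]
if a subordinate solution exists, and $\beta(E)=1$ otherwise. Let
\[
\alpha(E)=\frac{2\beta(E)}{1+\beta(E)} .
\]
By the subordinacy theory of Gilbert--Pearson \cite{subord} and
Jitomirskaya--Last \cite{jit-last}, for every $\theta$,
\begin{equation}\label{JL}
\dim_{\mu_\theta}(E)=\alpha(E)\qquad\text{for $\mu_\theta$-a.e.\ }E .
\end{equation}

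For a fixed boundary condition, singular spectral types can be changed even by
a perturbation of rank one \cite{djls}. Stability is therefore studied, following
del Rio--Simon--Stolz \cite{delrio} and Kiselev--Last--Simon \cite{kls}, for
almost every boundary condition. The spectral averaging formula
$\int\mu_\theta\,d(\tan\theta)=dE$ (see \cite{rankone}) shows that the object to
be preserved is then the function $\alpha(E)$, up to sets of Lebesgue measure
zero.

Kiselev--Last--Simon \cite{kls} proved that a deterministic perturbation of size
$O(n^{-s})$ preserves $\alpha(E)$ at almost every energy with $s>1/\beta(E)$.
Results for particular backgrounds appear in \cite{bco,dlyz}. Breuer--Last
\cite{breuer-last} investigated what can be gained from randomness. They showed
that $\sum\sigma_n^2<\infty$ suffices to preserve the absolutely continuous
spectrum associated with bounded transfer matrices. For singular spectrum with
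$\beta(E)>0$, they obtained stability under the much stronger condition
\begin{equation}\label{BL}
\sum_{n=1}^\infty\left(|\vphi_1(n)|^4n^{2\ti\eta}+|\vphi_2(n)|^4\right)\sigma_n^2
<\infty\qquad\text{for some }\ti\eta>\frac1{\beta(E)}-1 .
\end{equation}
In both \cite{kls} and \cite{breuer-last}, the required power of decay tends to
infinity as the dimension tends to zero. Moreover, checking \eqref{BL} takes
pointwise information on the solutions, which is rarely available.

Our main result is that summability of the variances is enough, for every
dimension and every background.

\begin{theorem}\label{dimension-stability}
Let $\{b(n)\}$ be any real sequence. Assume that $\sum\sigma_n^2<\infty$ or,
more generally, that for some $\delta\in(0,1)$,
\begin{equation}\label{variance}
\sum_{n=1}^N\sigma_n^2=O\big((\ln N)^{1-\delta}\big).
\end{equation}
Then, for a.e.\ $\omega$,
\[
\alpha_\omega(E)=\alpha(E)\qquad\text{for Lebesgue a.e.\ }E\in\bbR .
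\]
\end{theorem}

\begin{corollary}\label{measures}
Assume \eqref{variance}. For a.e.\ $\omega$ and Lebesgue a.e.\ $\theta$,
\begin{equation}\label{measure-conclusion}
\dim_{\mu_{\omega,\theta}}(E)=\alpha(E)\qquad
\text{for $\mu_{\omega,\theta}$-a.e.\ }E .
\end{equation}
If the law of $\ti b_\omega(1)$ is absolutely continuous, then
\eqref{measure-conclusion} holds almost surely for each fixed $\theta$.
\end{corollary}

Theorem~\ref{dimension-stability} is false for $\delta=0$. Indeed, let $b=0$, so
that $\alpha=1$ on $(-2,2)$. Let $\ti b_\omega(n)=\lambda n^{-1/2}X_\omega(n)$,
where $0<\lambda<2$ and the $X_\omega(n)$ are i.i.d.\ and uniformly distributed
with mean zero and variance one. Kiselev--Last--Simon \cite{efgp} showed that the
local dimension is then $1-\lambda^2/(4-E^2)$ for $E^2<4-\lambda^2$. Thus random
perturbations of size $n^{-s}$ preserve the dimension for all backgrounds if and
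only if $s>1/2$.

\begin{remark}
Theorem~\ref{dimension-stability} determines the dimension and not the finer
type. It does not decide $\alpha$-continuity at the borderline value
$\alpha=\alpha(E)$, nor does it separate point spectrum from zero-dimensional
continuous spectrum. Also, its proof uses Lebesgue measure in an essential way,
whereas \eqref{BL} can be applied at a single energy.
\end{remark}

We deduce Theorem~\ref{dimension-stability} from a general principle: on any
scale that dominates the accumulated variance, the growth of the transfer
matrices is unaffected by the perturbation.

\begin{theorem}\label{growth-stability}
For every $\delta\in(0,1)$ there is a $c>0$ with the following property. Let
$\{b(n)\}$ be any real sequence. Let $N_k\in\bbZ_+$ and $M_k\ge1$ satisfy
\[
\sum_{k=1}^\infty M_k^{-\veps}<\infty\ \text{ for all }\veps>0,\qquad
\sum_{n=1}^{N_k}\sigma_n^2=O(M_k^{1-\delta}).
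\]
Then, for a.e.\ $\omega$ and Lebesgue a.e.\ $E$, we have
$\ln\|T^E(N_k)\|=O(M_k)$ if and only if $\ln\|T^E_\omega(N_k)\|=O(M_k)$, and in
that case
\begin{equation}\label{growth-conclusion}
\big|\ln\|T^E_\omega(N_k)\|-\ln\|T^E(N_k)\|\big|\le M_k^{1-c}
\qquad\text{for all large }k .
\end{equation}
\end{theorem}

The fourth powers in \eqref{BL} come from variation of parameters at a fixed
energy. We argue differently. We let a complex energy diffuse toward the real
axis, and as it moves we cut the lattice into pieces that are nearly
reflectionless at the current energy. Every cut accounts for a definite amount of
growth, so growth of order $M$ allows only $O(M)$ cuts. Inside a nearly
reflectionless piece the diagonal Green function has nearly constant argument,
hence bounded high moments, and the perturbation has little effect. Resonances
between different pieces are suppressed by weak absorbers, at a total cost of
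$o(M)$.

Several ingredients have familiar origins. The relation between growth and the
mismatch of the left and right Weyl functions is the basis of Kotani theory
\cite{kotani}. Our cuts are a two-sided version of the additivity of entropy
under Bernstein--Szeg\H{o} approximation used by Bessonov--Denisov \cite{bd}.
Hyperbolic contraction was applied to Weyl functions in \cite{bp,fhs}. The
localization in energy is a probabilistic form of Privalov's cone construction,
and the moment bound follows the John--Nirenberg argument \cite{jn}.

Section~2 collects facts about products of matrices and about the diffusion.
Section~3 proves an estimate on a finite interval, which is the heart of the
paper. The results stated above are derived from it in Section~4. Section~5
applies them to sparse potentials.

\section{Preliminaries}

We denote absolute constants by $C_0$. Let $d$ be the hyperbolic distance in the
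upper half-plane $\bbC_+$, with line element $|d\zeta|/\Im\zeta$. We shall use
\[
\left|\ln\frac{\Im\xi}{\Im\zeta}\right|\le d(\xi,\zeta),\qquad
|\xi-\zeta|\le(e^{d(\xi,\zeta)}-1)\Im\zeta ,
\]
and the function
\[
h(\xi,\zeta)=\ln\cosh\frac{d(\xi,\zeta)}2
=\ln\frac{|\zeta-\bar\xi|}{2\sqrt{\Im\xi\,\Im\zeta}},
\]
which is $\frac12$-Lipschitz for $d$ in each variable.

Call $T\in SL_2(\bbC)$ \emph{admissible} if its M\"obius map $\zeta\mapsto T\zeta$
sends $\bbC_+$ into itself. Such a map does not increase $d$. The matrix
$T^\sharp=\overline{T}^{\,-1}$ is then admissible too, and
$(T_1T_2)^\sharp=T_2^\sharp T_1^\sharp$. For $\zeta\in\bbC_+$, let
$\hat\zeta=(\Im\zeta)^{-1/2}\binom\zeta1$. The vector $T\hat\zeta$ is a multiple
of $\widehat{T\zeta}$, and we denote the modulus of the multiplier by
$e^{D(T;\zeta)}$. The hyperbolic derivative of $T$ at $\zeta$ has norm
$e^{-2D(T;\zeta)}$, so $D\ge0$. For $\xi,\zeta\in\bbC_+$, define
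\[
F(T;\xi,\zeta)=\ln\left(\tfrac12\big|\det\big(T\hat\zeta,\overline{\hat\xi}\,\big)\big|\right).
\]
Then $F(I;\xi,\zeta)=h(\xi,\zeta)$ and, since all determinants equal one,
\begin{equation}\label{three}
F(T_1TT_2;\xi,\zeta)=D(T_1^\sharp;\xi)+F(T;T_1^\sharp\xi,T_2\zeta)+D(T_2;\zeta)
\end{equation}
for admissible matrices. In particular,
\begin{equation}\label{FhD}
F(T;\xi,\zeta)=h(\xi,T\zeta)+D(T;\zeta)=h(T^\sharp\xi,\zeta)+D(T^\sharp;\xi).
\end{equation}
Hence $F\ge0$, and $F$ is $\frac12$-Lipschitz in $\xi$ and in $\zeta$. For real
$T$ we have $D=0$ and
\begin{equation}\label{Fnorm}
F(T;i,i)=\ln\frac{\|T\|+\|T\|^{-1}}2 .
\end{equation}
If $\ell=T_1^\sharp\xi$ and $m=T_2\zeta$, then for all $\xi',\zeta'\in\bbC_+$,
\eqref{three} gives the \emph{cutting identity}
\begin{equation}\label{cut}
\begin{split}
&F(T_1T_2;\xi,\zeta)-F(T_1;\xi,\zeta')-F(T_2;\xi',\zeta)\\
&\quad=h(\ell,m)-h(\ell,\zeta')-h(\xi',m)
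=\ln\frac{2\sqrt{\Im\xi'\,\Im\zeta'}\;|m-\bar\ell|}{|\zeta'-\bar\ell|\,|m-\bar\xi'|}.
\end{split}
\end{equation}

The first lemma is the only place where independence and zero mean are used in
an estimate. Let
$V_n=\left(\begin{smallmatrix}1&-\ti b_\omega(n)\\0&1\end{smallmatrix}\right)$.

\begin{lemma}\label{noise}
Let $T_\omega$ be a finite product of nonrandom admissible matrices and of
matrices $V_n^{\pm1}$ with distinct $n$. Let $T$ be the same product without the
random factors. Fix $\xi,\zeta\in\bbC_+$, let $m_n$ be the image of $\zeta$ under
the part of $T$ to the right of the place of $V_n^{\pm1}$, and put
$w=\sum\sigma_n^2(\Im m_n)^{-2}$. Then
\[
\mean{e^{\pm2(F(T_\omega;\xi,\zeta)-F(T;\xi,\zeta))}}\le e^{3w},\qquad
\mean{\cosh d(T_\omega\zeta,T\zeta)}\le e^{w}.
\]
In particular, $|F(T_\omega;\xi,\zeta)-F(T;\xi,\zeta)|$ and
$d(T_\omega\zeta,T\zeta)$ have mean at most $C_0(\sqrt w+w)$.
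\end{lemma}

\begin{proof}
Insert the random factors one at a time, from left to right. By \eqref{three},
inserting $V_n^{\pm1}$ multiplies $e^F$ by $|1-x/g|$. Here $x=\pm\ti b_\omega(n)$
and $g=m_n-\bar\ell$, where $\ell\in\bbC_+$ depends only on the variables already
inserted. Both $|g|$ and $|g-x|$ are at least $\Im m_n$. Writing
$\frac g{g-x}=1+\frac x{g-x}$ and $\frac x{g-x}=\frac xg+\frac{x^2}{g(g-x)}$, we
see that
\[
|1-x/g|^{\pm2}\le1\mp2x\Re(1/g)+3x^2(\Im m_n)^{-2}.
\]
Successive conditional expectations give the first bound.

For the second, follow the two orbits of $\zeta$ from right to left. The
nonrandom factors do not increase their distance. Recall that
$\cosh d(m',m)=1+|m'-m|^2/(2\Im m'\Im m)$. Averaging over $x$ with $m'$ fixed,
\begin{align*}
\mean{\cosh d(m'-x,m_n)}&=\cosh d(m',m_n)+\frac{\sigma_n^2}{2\Im m'\Im m_n}\\
&\le\Big(1+\frac{\sigma_n^2}{(\Im m_n)^2}\Big)\cosh d(m',m_n),
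\end{align*}
because $\Im m_n/\Im m'\le2\cosh d(m',m_n)$. The last assertion follows from
Jensen's inequality for $\cosh$.
\end{proof}

When $F$ is large, the two ends of a product decouple. This allows comparisons
that are uniform in the boundary values.

\begin{lemma}\label{ends}
Let $\Lambda\ge1$ and $\xi,\zeta\in\bbC_+$. Suppose that $T$ is admissible, with
\begin{equation}\label{long}
F(T;\xi,\zeta)\ge7\Lambda/8,\qquad d(T\zeta,\xi)\le\Lambda/8,\qquad
d(T^\sharp\xi,\zeta)\le\Lambda/8,
\end{equation}
and that the same holds for $T'$. Then, for all $\xi^*,\zeta^*\in\bbC_+$,
\begin{multline*}
|F(T';\xi^*,\zeta^*)-F(T;\xi^*,\zeta^*)|\le|F(T';\xi,\zeta)-F(T;\xi,\zeta)|\\
+d(T'\zeta,T\zeta)+d(T'^\sharp\xi,T^\sharp\xi)+C_0e^{-\Lambda}.
\end{multline*}
\end{lemma}

\begin{proof}
Use unit disk coordinates centered at $\zeta$ in the domain and at $T\zeta$ in
the range. Then $T$ takes the form $u\mapsto\nu_1u/(1-\nu_2u)$, where
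\[
|\nu_1|=e^{-2D(T;\zeta)},\qquad|\nu_2|=\tanh\tfrac12d(T^\sharp T\zeta,\zeta).
\]
The second formula holds because the pole is at
$T^{-1}\overline{T\zeta}=\overline{T^\sharp T\zeta}$. By \eqref{FhD} and
\eqref{long}, $D(T;\zeta)\ge3\Lambda/4$ and $d(T^\sharp T\zeta,\zeta)\le\Lambda/4$.
So $|\nu_1|/(1-|\nu_2|)\le e^{-\Lambda}$, and therefore
$d(T\zeta^*,T\zeta)\le C_0e^{-\Lambda}$ for every $\zeta^*$. By \eqref{FhD},
\begin{align*}
F(T;\xi^*,\zeta^*)=F(T;\xi,\zeta)&+[h(T^\sharp\xi,\zeta^*)-h(T^\sharp\xi,\zeta)]\\
&+[h(\xi^*,T\zeta^*)-h(\xi,T\zeta^*)].
\end{align*}
Subtract this from the same formula for $T'$ and use the Lipschitz property
of $h$.
\end{proof}

Given $0<\lambda<1$, the \emph{absorber} centered at $\zeta\in\bbC_+$ is the
matrix $A_\zeta$ with eigenvectors $\hat\zeta$, $\overline{\hat\zeta}$ and
respective eigenvalues $e^\lambda$, $e^{-\lambda}$.

\begin{lemma}\label{absorber}
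$A_\zeta$ is admissible, $A_\zeta^\sharp=A_\zeta$, $A_\zeta\zeta=\zeta$, and
$D(A_\zeta;\zeta)=\lambda$. Moreover:
\begin{enumerate}
\item $d(A_\zeta\xi,\zeta)\le\ln(2/\lambda)$ for every $\xi\in\bbC_+$.
\item $A_\zeta$ maps every closed hyperbolic ball containing $\zeta$ into itself,
and $d(A_\zeta\xi,\xi)\le C_0\lambda$ if $d(\xi,\zeta)\le1$.
\item Inserting $A_\zeta$ into a product of admissible matrices does not
decrease $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the coordinate $u=(\xi-\zeta)/(\xi-\bar\zeta)$, the absorber acts as
$u\mapsto e^{-2\lambda}u$, and hyperbolic balls are Euclidean disks. Also,
$\overline{A_\zeta}=A_\zeta^{-1}$. This gives everything except (3). By
\eqref{three}, it remains to show that $F(A_\zeta;\ell,m)\ge F(I;\ell,m)$. If
$m,\ell$ have coordinates $u,u'$, then $\hat m$ and $\hat\ell$ are multiples of
$\hat\zeta-u\overline{\hat\zeta}$ and $\hat\zeta-u'\overline{\hat\zeta}$. So the
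ratio of the two determinants is
\[
\frac{e^\lambda-e^{-\lambda}u\bar u'}{1-u\bar u'}
=\cosh\lambda+\frac{1+u\bar u'}{1-u\bar u'}\sinh\lambda ,
\]
whose real part is at least $1$.
\end{proof}

Finally, we describe the motion of the energy. For $0<a<1$, let $z_t=x_t+iy_t$ be
the diffusion in $\bbC_+$ with generator
$\frac12(\partial_x^2+\partial_y^2-\frac ay\partial_y)$. Thus $x_t$ is a Brownian
motion and $y_t$ is an independent Bessel process of dimension $1-a$. The path is
continuous and reaches $\bbR$ at a finite time $t_\infty$, at a point $Z$. If it
starts at $z$, then $Z$ has density (see \cite{mo,cs})
\[
\pi^a_z(E)=c_a\Big(\frac{\Im z}{|E-z|}\Big)^a\pi_z(E),\qquad
\pi_z(E)=\frac{\Im z}{\pi|E-z|^2},
\]
where the normalizing constant satisfies $1\le c_a\le2$ and $c_a=1+O(a)$. In
particular, if $U\ge0$ is harmonic in $\bbC_+$ and continuous up to $\bbR$, then
for $0<\eta<1$,
\begin{equation}\label{tail}
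\int U\pi^a_z\,dE\le2U(z),\qquad
\int_{|E-z|>\Im z/\eta}U\pi^a_z\,dE\le2\eta^aU(z).
\end{equation}
The gain $\eta^a$ is the reason we do not use Brownian motion. The price is that
the mean value property holds only approximately.

\begin{lemma}\label{mean-value}
Let $g$ be a rational function that maps $\bbC_+\cup\bbR$ into $\bbC_+$. Let
$z\in\bbC_+$ and $\psi=\log g-\log g(z)$. Then
\[
\int|\psi|^2\pi^a_z\,dE\le C_0,\qquad
\Big|\int\psi\,\pi^a_z\,dE\Big|+\Big|\int\psi^2\pi^a_z\,dE\Big|\le C_0a .
\]
\end{lemma}

\begin{proof}
The harmonic functions $\Re(g/i)^{\pm1/2}$ lie between $|g|^{\pm1/2}/\sqrt2$ and
$|g|^{\pm1/2}$. Hence $\int|g/g(z)|^{\pm1/2}\pi_z\,dE\le\sqrt2$. Since
$|\Im\psi|\le\pi$, we get $\int|\psi|^4\pi_z\,dE\le C_0$. As $\psi$ is analytic
and of logarithmic growth, the Poisson integrals of $\psi$ and $\psi^2$ at $z$
vanish. Now apply the Cauchy--Schwarz inequality, noting that
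$\pi^a_z/\pi_z-1$ has norm at most $C_0a$ in $L^2(\pi_z\,dE)$.
\end{proof}

\section{A Central Lemma}

We run the diffusion from a point $z_0\in\bbC_+$, independently of $\omega$, and
write $\bbP$ and $\bbE$ for the joint probability and expectation. Conditioning
on the path up to a stopping time $t<t_\infty$ is denoted by $\bbE_t$. Under it,
$(\omega,Z)$ has the law $P\times\pi^a_{z_t}dE$. Given a measurable set
$\calS\subseteq\Omega\times\bbR$ and $\veps_0>0$, put
\[
\chi(z)=\int P\{\omega\mid(\omega,E)\notin\calS\}\,\pi^a_z(E)\,dE ,
\]
and let $\calG$ be the event that $\chi(z_t)<\veps_0$ for all $t<t_\infty$. By
the strong Markov property,
\begin{equation}\label{good}
\bbP(\calG^c)\le\chi(z_0)/\veps_0 .
\end{equation}

\begin{lemma}\label{central}
For every $\delta\in(0,1)$ there are $a,\veps_0,c>0$ for which the following
holds. Let $A,M\ge1$ and $\sum_{n=1}^N\sigma_n^2\le M^{1-\delta}$. Suppose that
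either $\ln\|T^E(N)\|\le AM$ on $\calS$, or $\ln\|T^E_\omega(N)\|\le AM$ on
$\calS$. Then
\[
\bbP\Big(\calG\cap\Big\{\big|\ln\|T^Z_\omega(N)\|-\ln\|T^Z(N)\|\big|>M^{1-c}\Big\}\Big)
\le CM^{-c},
\]
where $C$ depends only on $\delta$, $A$ and $\Im z_0$.
\end{lemma}

Note that $C$ depends neither on $N$ nor on the potential. Below, $C$ always
denotes a constant of this kind.

To prepare for the proof, we interpolate the transfer matrices on the interval
$[0,3N]$. For $r\le s$ and $\Im z\ge0$, define admissible matrices $T(r,s)$ by the
rule $T(r,s)T(s,s')=T(r,s')$ and by
\[
T(r,s)=\begin{cases}
I&\text{if }r,s\in I_n\equiv[3n-3,3n-2],\\[2pt]
\left(\begin{smallmatrix}1&(s-r)(z-b(n))\\0&1\end{smallmatrix}\right)
&\text{if }r,s\in[3n-2,3n-1],\\[4pt]
\text{rotation by }(s-r)\pi/2&\text{if }r,s\in[3n-1,3n].
\end{cases}
\]
The matrices $T_\omega(r,s)$ are defined in the same way, except that $I_n$
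contributes the factor $V_n$. \emph{No point of division will ever lie in the
interior of an $I_n$.} We have $T(0,3N)=S^z(1)\cdots S^z(N)$. Since transposition
acts on $S^z(n)$ as conjugation by $\operatorname{diag}(1,-1)$, this matrix has
the same norm as $T^z(N)$, and likewise for $T_\omega$.

A \emph{piece} $Q$ is an interval $[r_0,r_1]$, possibly of length zero, together
with a left boundary value $\xi\in\bbC_+$ and a right boundary value
$\zeta\in\bbC_+$, which do not depend on $z$. We attach to it the functions
\begin{gather*}
F_Q(z)=F(T(r_0,r_1);\xi,\zeta),\qquad F_{Q,\omega}(z)=F(T_\omega(r_0,r_1);\xi,\zeta),\\
m_Q(r,z)=T(r,r_1)\zeta,\qquad\ell_Q(r,z)=T(r_0,r)^\sharp\xi .
\end{gather*}
The first two are nonnegative, harmonic in $\bbC_+$, and continuous up to $\bbR$.
The last two are constant in $r$ on each $I_n$, and $m_Q$, $\bar\ell_Q$ are
rational in $z$. The \emph{mismatch}, the \emph{variance} and the \emph{effective
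variance} of $Q$ are
\begin{gather*}
\rho_Q(z)=\max_rd(m_Q(r,z),\ell_Q(r,z)),\\
v_Q=\sum_{I_n\subseteq Q}\sigma_n^2,\qquad
w_Q(z)=\sum_{I_n\subseteq Q}\frac{\sigma_n^2}{(\Im m_Q(I_n,z))^2}.
\end{gather*}
Let $\Sigma=\bigcup_n[3n-2,3n-1]$. Since $D$ is additive along orbits,
\eqref{FhD} reads
\begin{equation}\label{optical}
F_Q(z)=h(\xi,m_Q(r_0,z))+\frac{\Im z}2\int_{Q\cap\Sigma}\frac{dr}{\Im m_Q(r,z)} .
\end{equation}

Let $Q_*$ be the piece $[0,3N]$ with $\xi=\zeta=i$. By \eqref{Fnorm}, our task is
to compare $F_{Q_*}(Z)$ with $F_{Q_*,\omega}(Z)$. Since $[3n-2,3n-1]$ lies just to
the right of $I_n$,
\begin{equation}\label{start}
\Im m_{Q_*}(I_n,z_0)\ge\Im z_0,\qquad w_{Q_*}(z_0)\le CM^{1-\delta}.
\end{equation}

To \emph{cut} a piece at $r$ is to replace it by two pieces as in \eqref{cut},
with a new right boundary value $\zeta'$ for $[r_0,r]$ and a new left boundary
value $\xi'$ for $[r,r_1]$. Fix a small $\kappa>0$ and put
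$\kappa'=\ln\cosh(\kappa/2)$. We call the following operation a \emph{sweep}.

\begin{lemma}\label{sweep}
Let $Q$ be a piece, $z\in\bbC_+$, and $\calR$ a finite set of points of $Q$. By
some finite number $j$ of successive cuts, $Q$ can be divided into pieces
$Q_0,\ldots,Q_j$ so that every point of $\calR$ is an endpoint and, at the energy
$z$:
\begin{enumerate}
\item $\rho_{Q_i}\le2\kappa$, and $d(m_{Q_i},m_Q)\le\kappa$ on each $Q_i$ of
positive length.
\item $F_Q-\sum_iF_{Q_i}\ge\kappa'(j-|\calR|)$.
\item If $|\calR|\le2$ and $\rho_Q\ge4\kappa$, then $j\ge1$ and
$F_Q-\sum_iF_{Q_i}\ge\kappa'j/3$.
\end{enumerate}
\end{lemma}

\begin{proof}
We cut pieces off from the left. Let $Q'$ be what remains, so that $m_{Q'}=m_Q$.
Let $r$ be the leftmost point of $Q'$ that either satisfies
$d(m_Q(r),\ell_{Q'}(r))\ge\kappa$ or is a point of $\calR$ where no cut has yet
been made. If there is none, stop. Otherwise let $\rho=d(m_Q(r),\ell_{Q'}(r))$ and
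cut at $r$. Take $\zeta'=\ell_{Q'}(r)$, and obtain $\xi'$ by moving $\zeta'$ a
distance $\min(\rho,\kappa)$ along the geodesic toward $m_Q(r)$. Call the cut
\emph{proper} if $\rho\ge\kappa$. At most $|\calR|$ cuts are not proper. By
\eqref{cut}, the sum of the $F$'s decreases by
\[
\ln\cosh(\rho/2)-\ln\cosh((\rho-\kappa)_+/2),
\]
which is nonnegative, and at least $\kappa'$ for a proper cut. This gives (2).

A piece of length zero that is cut off has no mismatch. If the piece cut off has
positive length, then $d(m_Q,\ell_{Q'})\le\kappa$ on it, by continuity. Its
function $\ell$ is $\ell_{Q'}$, and by contraction its function $m$ is within
$\rho\le\kappa$ of $m_Q$. The last piece has mismatch less than $\kappa$. This
gives (1).

Only finitely many cuts are made at the left endpoint of $Q$. Every later cut has
$\xi'=m_Q(r)$, so by uniform continuity the next proper cut is at a distance
bounded below. Hence the process stops. Finally, if no cut is proper, then each
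cut moves $\ell$ by less than $\kappa$, and so $\rho_Q<(|\calR|+1)\kappa$. Under
the assumptions of (3) there are therefore at least $\max(1,j-2)\ge j/3$ proper
cuts.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{central}]
Let $q=\lceil4/\delta\rceil$. We take $\kappa$ small in terms of $q$, and then $a$
and $\veps_0$ small in terms of $\kappa$. We may assume that $M$ is large and that
$\chi(z_0)<\veps_0$. Put
\[
\Lambda=(\ln M)^2,\qquad w_*=M^{-\delta/2},\qquad\eta=M^{-\delta/10},\qquad
\lambda=\eta^2 .
\]

\smallskip
\noindent\emph{Step 1. The construction.}
At time $0$, sweep $Q_*$ at the energy $z_0$. Here $\calR$ consists of the
endpoints of those $I_n$ for which $\sum_{i\le n}\sigma_i^2$ reaches a new positive
multiple of $M^{-\delta}$. Thus $|\calR|\le2M$, and each resulting piece is either
a single $I_n$ or has variance at most $M^{-\delta}$.

Whenever a sweep creates a piece whose $F$ is at most $\Lambda$ at the current
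energy, that piece is \emph{retired} at once. This applies to all pieces of length
zero and all pieces equal to some $I_n$. The other new pieces are \emph{active}.
An active piece $Q$ is \emph{treated} at the first time that $F_Q(z_t)=\Lambda$ or
$\rho_Q(z_t)=4\kappa$. In the first case it is retired. Otherwise it is swept at
the energy $z_t$. For this sweep, $\calR$ consists of the two endpoints of an
interval $I_n\subseteq Q$ that has variance at most $v_Q/2$ on either side of it
in $Q$. (If $v_Q=0$, take $\calR=\emptyset$.) So the active children of $Q$ have
variance at most $v_Q/2$. Simultaneous treatments are performed from left to
right. We count the initial sweep as the treatment of $Q_*$.

The construction is \emph{halted} as soon as $\chi(z_t)\ge\veps_0$, or
$w_Q(z_t)\ge w_*$ for some active $Q$. It depends on the path but not on $\omega$.
When a piece $Q$ is treated, other than in the initial sweep,
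\begin{equation}\label{at-treatment}
\rho_Q(z_t)\le4\kappa,\qquad F_Q(z_t)\ge\Lambda,\qquad w_Q(z_t)<w_*,\qquad
\chi(z_t)<\veps_0 .
\end{equation}
No piece can stay active until $t_\infty$, since by \eqref{optical} it would then
have $F_Q(Z)\le2\kappa<\Lambda$.

\smallskip
\noindent\emph{Step 2. The total number $K$ of cuts satisfies $\bbE K\le CM$.}
Let $F^\bullet_Q$ stand for $F_Q$ or for $F_{Q,\omega}$, according to which of the
two hypotheses on $\calS$ holds. Consider a sweep of $Q$ at time $t$ with $j$
cuts, and let $\Delta=F^\bullet_Q-\sum_iF^\bullet_{Q_i}$. By the last expression
in \eqref{cut}, for each $\omega$ the difference $\Delta(E)-\Delta(z_t)$ is a sum
of $3j$ terms $\pm\Re\psi(E)$, with $\psi$ as in Lemma~\ref{mean-value}. Let
$\mathbf1_\calS$ be the indicator of $(\omega,Z)\in\calS$. That lemma, together
with the Cauchy--Schwarz inequality on the complement of $\calS$, gives
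\[
\bbE_t\big[\mathbf1_\calS(\Delta(Z)-\Delta(z_t))\big]\ge-C_0(a+\sqrt{\veps_0})\,j .
\]
By Lemma~\ref{sweep}(1), $\sum_iw_{Q_i}(z_t)\le2w_Q(z_t)$. So by
Lemma~\ref{noise}, $\Delta(z_t)$ differs from its unperturbed value by a quantity
whose mean absolute value is at most
\[
C_0\Big(\sqrt{(j+1)w_Q(z_t)}+w_Q(z_t)\Big).
\]
The unperturbed value is bounded below by Lemma~\ref{sweep}. Choose $a,\veps_0$ so
that $C_0(a+\sqrt{\veps_0})\le\kappa'/100$ and $\veps_0\le1/100$. For a sweep
other than the initial one, \eqref{at-treatment} and Lemma~\ref{sweep}(3) now
yield, for large $M$,
\[
\bbE_t[\mathbf1_\calS\Delta(Z)]\ge\kappa'j/4 .
\]
For the initial sweep, \eqref{start} and Lemma~\ref{sweep}(2) yield the lower
bound $\kappa'j/4-CM$.

Sum over the sweeps in chronological order, as long as the running number of cuts,
including the current sweep, is at most some fixed $K_0$. This condition is decided
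by the path up to the time of the sweep. The sum of the $\Delta(Z)$ telescopes to
$F^\bullet_{Q_*}(Z)$ minus nonnegative terms, so it is at most $AM$ on $\calS$.
Taking expectations and letting $K_0\to\infty$, we get
$\kappa'\,\bbE K/4\le AM+CM$.

In particular, the construction is almost surely finite. The number of treatments
and the number of retired pieces are each at most $2K+2$. If there is no halt, the
retired pieces tile $[0,3N]$ before time $t_\infty$.

\smallskip
\noindent\emph{Step 3. The probability that some active piece reaches
$w_Q\ge w_*$ is at most $C/M$.}
Let $Q$ be an active piece, born at time $t_Q$. Its life ends when it is treated
or the construction is halted. For $I_n\subseteq Q$, let $m(z)=m_Q(I_n,z)$ and
$g(z)=m(z)-\overline{\ell_Q(I_n,z)}$. During the life of $Q$ the mismatch is at
most $4\kappa$, so
\begin{equation}\label{flat}
\Big|\frac{g(z_t)}{2i\Im m(z_t)}-1\Big|\le C_0\kappa .
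\end{equation}
For stopping times $t\le t'$ within this life, put
\[
X=\log g(z_{t'})-\log g(z_t),\qquad Y=\log g(Z)-\log g(z_{t'}).
\]
Apply Lemma~\ref{mean-value} to $X+Y$ at time $t$ and to $Y$ at time $t'$. This
gives $\bbE_t|X|^2\le C_0$. Since $X^2=(X+Y)^2-2XY-Y^2$, it also gives
$|\bbE_tX^2|\le C_0a$. But $|\Im X|\le C_0\kappa$ by \eqref{flat}. Taking
$a\le\kappa^2$, we obtain
\[
\bbE_t(\Re X)^2\le C_0\kappa^2 .
\]
By Chebyshev's inequality, there is an absolute constant $C_1$ such that, starting
from any stopping time, $\ln|g(z_t)|$ moves by $C_1\kappa$ during the rest of the
life of $Q$ with conditional probability at most $1/2$. By continuity and
iteration, it moves by $kC_1\kappa$ with probability at most $2^{-k}$. In view of
\eqref{flat}, if $q\kappa$ is small enough, then
\begin{equation}\label{moment}
\bbE_{t_Q}\sup_t\,(\Im m(z_t))^{-2q}\le\tfrac32e^{-2q\kappa}(\Im m(z_{t_Q}))^{-2q},
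\end{equation}
the supremum being over the life of $Q$. Define
\[
B_Q=v_Q^{q-1}\sum_{I_n\subseteq Q}\sigma_n^2\sup_t\,(\Im m_Q(I_n,z_t))^{-2q}.
\]
By H\"older's inequality, $w_Q(z_t)^q\le B_Q$ throughout the life of $Q$. In
passing from a piece to an active child, $(\Im m)^{-2q}$ grows by a factor of at
most $e^{2q\kappa}$, while the variance is at least halved. So by \eqref{moment},
the expectation of $\sum B_Q$ over one generation of active pieces is at most $3/4$
of that over the preceding generation. For the first generation it is at most
$CM^{-\delta(q-1)}M^{1-\delta}$, by \eqref{start} and \eqref{moment}. Hence
$\bbE\sum_QB_Q\le CM^{1-q\delta}$, and the probability in question is at most
$CM^{1-q\delta}w_*^{-q}\le C/M$.

\smallskip
\noindent\emph{Step 4. Inserting absorbers.}
Suppose that $Q$ is treated at the energy $z$. Divide each piece of positive length
that is retired on this occasion (that is, $Q$ itself or some of its children) into
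\emph{cells}. A cell $R$ is a piece $[r,s]$ with boundary values
$\xi_R=m_Q(r,z)$, $\zeta_R=m_Q(s,z)$ and with $F_R(z)\le\eta$. By \eqref{optical}
and Lemma~\ref{sweep}(1), $3\Lambda/\eta$ cells suffice for each retired piece. Put
$z_R=z$, and note that $m_R(\cdot,z_R)=m_Q(\cdot,z_R)$ on $R$. By Step~2,
\eqref{start} and \eqref{at-treatment},
\begin{equation}\label{cells}
\bbE\,\#\{\text{cells}\}\le CM\Lambda/\eta,\qquad
\bbE\sum_Rw_R(z_R)\le CMw_* .
\end{equation}

When a cell is created, replace its factor $T(r,s)$ in $T(0,3N)$ by
$A_{\xi_R}T(r,s)A_{\zeta_R}$, and do the same in $T_\omega(0,3N)$. Let $\widehat F$
and $\widehat F_\omega$ be the functions $F(\,\cdot\,;i,i)$ of the two final
products. By Lemma~\ref{absorber}(3), the insertions made during the treatment of
$Q$ increase these two functions by nonnegative harmonic functions $U_Q$ and
$U_{Q,\omega}$. Thus
\[
\widehat F-F_{Q_*}=\sum_QU_Q,\qquad\widehat F_\omega-F_{Q_*,\omega}=\sum_QU_{Q,\omega}.
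\]

Consider a treatment other than the initial one, at the energy $z$, in which $k$
absorbers are inserted. Let $\xi,\zeta$ be the boundary values of $Q$. Let
$T,T_\omega$ be the matrices of $Q$ at $z$ before the insertions, and
$T',T'_\omega$ those after them. The absorbers are centered on the orbit $m_Q$, so
they leave it unchanged, and
\[
T'\zeta=T\zeta,\qquad F(T';\xi,\zeta)=F(T;\xi,\zeta)+k\lambda .
\]
The ball of radius $4\kappa$ about $\ell_Q(r,z)$ contains $m_Q(r,z)$. So by
Lemma~\ref{absorber}(2), the new orbit of $\xi$ stays within $4\kappa$ of
$\ell_Q$, hence within $8\kappa$ of $m_Q$, and
\[
d(T'^\sharp\xi,T^\sharp\xi)\le C_0k\lambda .
\]
It follows that Lemma~\ref{noise} applies with $w\le2w_*$ to each of $T_\omega$,
$T'_\omega$, $T_\omega^\sharp$ and $T_\omega'^\sharp$ (for the last two, with $\xi$
and $\zeta$ interchanged). Consider the three quantities
\[
|F(T_\omega;\xi,\zeta)-F(T;\xi,\zeta)|,\qquad d(T_\omega\zeta,T\zeta),\qquad
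d(T_\omega^\sharp\xi,T^\sharp\xi),
\]
and their three primed versions. Each has mean at most $C_0\sqrt{w_*}$, and each
exceeds $\Lambda/10$ with probability at most $C_0e^{-\Lambda/10}$. Call the
treatment \emph{regular} if none of them does. By \eqref{at-treatment}, $T$ and
$T'$ satisfy \eqref{long}, and for a regular treatment so do $T_\omega$ and
$T'_\omega$.

By \eqref{three}, $U_Q(z)=F(T';\xi^*,\zeta^*)-F(T;\xi^*,\zeta^*)$, where
$\xi^*,\zeta^*$ are determined by the factors outside $Q$. The same holds for
$U_{Q,\omega}(z)$, with the perturbed matrices. Lemma~\ref{ends} therefore gives
\[
U_Q(z)+\mean{\mathbf1_{\rm regular}\,U_{Q,\omega}(z)}\le C_0(k\lambda+\sqrt{w_*}).
\]
We declare the initial treatment regular. For it there are no outside factors, so
Lemma~\ref{noise} and \eqref{start} bound the left side directly by
$2k\lambda+CM^{1-\delta}$. Now use the first inequality in \eqref{tail} at the time
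of each treatment, and sum. By \eqref{cells} and Step~2,
\begin{equation}\label{cost}
\bbE\sum_Q\big(U_Q(Z)+\mathbf1_{\rm regular}\,U_{Q,\omega}(Z)\big)\le CM\Lambda\eta .
\end{equation}
The probability that some treatment is not regular is at most
$CMe^{-\Lambda/10}\le C/M$.

\smallskip
\noindent\emph{Step 5. Comparing $\widehat F_\omega(Z)$ with $\widehat F(Z)$.}
Assume that there is no halt, so that the cells tile $[0,3N]$. Call a cell $R$
\emph{far} if $|Z-z_R|>\Im z_R/\eta$, and \emph{near} otherwise.

First remove the factors $V_n$ from the far cells, one cell at a time. By
Lemma~\ref{absorber}(1), the values that enter $R$ from its two sides are within
$\ln(2/\lambda)$ of $\xi_R$ and $\zeta_R$, whatever the other factors are. By
\eqref{three} and the Lipschitz property of $F$, the removal from $R$ changes $F$
by at most
\[
F_R(Z)+F_{R,\omega}(Z)+2\ln(2/\lambda).
\]
We have $F_R(z_R)\le\eta$. By Lemma~\ref{noise} and Jensen's inequality,
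$\mean{F_{R,\omega}(z_R)}\le\eta+\frac32w_R(z_R)$. Given the path up to its
creation, $R$ is far with probability at most $2\eta^{1+a}$. So by the second
inequality in \eqref{tail}, the conditional expectation of the change caused by
$R$ is at most $C(\eta^{1+a}\ln M+w_R(z_R))$. By \eqref{cells}, the expected total
is at most $CM(\Lambda\eta^a\ln M+w_*)$.

Next, let $\ti m(r)$ be the orbit of $i$, from right to left, under the
unperturbed product with absorbers at the energy $Z$. It enters a near cell $R$
within $\ln(2/\lambda)$ of $\zeta_R$. Inside $R$ it moves by isometries. The orbit
$m_R(r,z_R)$ moves by the same isometries, except that on $\Sigma$ it has an
additional hyperbolic speed $|Z-z_R|/\Im m_R(r,z_R)$. By \eqref{optical}, for
$r\in R$,
\[
d(\ti m(r),m_R(r,z_R))\le\ln\frac2\lambda+\frac{2|Z-z_R|}{\Im z_R}F_R(z_R)
\le\ln\frac2\lambda+2 .
\]
Condition on the whole path, which is independent of $\omega$. Lemma~\ref{noise}
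then applies to the remaining factors $V_n$, with
$w\le C_0\lambda^{-2}\sum_Rw_R(z_R)$. By \eqref{cells}, removing them changes $F$
by at most $CM\lambda^{-2}w_*=CM\eta$ in expectation.

\smallskip
Let $\mathcal E$ be the event that there is no halt and all treatments are regular.
By Steps~3 and 4, $\bbP(\calG\setminus\mathcal E)\le C/M$. By \eqref{cost} and
Step~5,
\[
\bbE\big[\mathbf1_{\mathcal E}\,|F_{Q_*,\omega}(Z)-F_{Q_*}(Z)|\big]
\le CM^{1-a\delta/10}(\ln M)^3 .
\]
The lemma follows from \eqref{Fnorm} and Markov's inequality, with $c=a\delta/25$.
\end{proof}

\section{Proof of Theorems \ref{dimension-stability} and \ref{growth-stability}}

\begin{proof}[Proof of Theorem~\ref{growth-stability}]
Replacing $\delta$ by $\delta/2$, we may assume that
$\sum_{n\le N_k}\sigma_n^2\le M_k^{1-\delta}$ for large $k$. Let $a,\veps_0,c$ be
given by Lemma~\ref{central}. Let $\Gamma$ and $\Gamma_\omega$ be the sets of $E$
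for which $\ln\|T^E(N_k)\|$ and $\ln\|T^E_\omega(N_k)\|$, respectively, are
$O(M_k)$. For fixed $E$, the event $E\in\Gamma_\omega$ is unaffected by changing
finitely many $\ti b_\omega(n)$. By the zero-one law and Fubini's theorem, there is
a nonrandom set $\Gamma'$ that almost surely agrees with $\Gamma_\omega$ up to a
Lebesgue null set.

Let $\varrho(E)$ be the probability that \eqref{growth-conclusion} fails. For
$A\ge1$, put
\[
\calS=\{(\omega,E)\mid\ln\|T^E_\omega(N_k)\|\le AM_k\text{ for all }k\}.
\]
The event $\calG$ does not depend on $k$. By Lemma~\ref{central} and the
Borel--Cantelli lemma, \eqref{growth-conclusion} holds at $E=Z$ almost surely on
$\calG$. So $\int\varrho\,\pi^a_{z_0}\,dE\le\chi(z_0)/\veps_0$, by \eqref{good}.
Letting $A\to\infty$, we find that for every $z_0\in\bbC_+$,
\[
\int\varrho\,\pi^a_{z_0}\,dE\le\frac1{\veps_0}\int_{\bbR\setminus\Gamma'}\pi^a_{z_0}\,dE .
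\]
Now let $z_0$ approach the real axis vertically. The kernels form a symmetric
decreasing approximate identity, so $\varrho=0$ a.e.\ on $\Gamma'$. The same
argument, with $T^E$ in place of $T^E_\omega$ in the definition of $\calS$, shows
that $\varrho=0$ a.e.\ on $\Gamma$. Thus, almost surely,
\eqref{growth-conclusion} holds for a.e.\ $E\in\Gamma\cup\Gamma_\omega$, and each
such $E$ belongs to both sets.
\end{proof}

To pass to dimensions, we show that at almost every energy $\beta(E)$ is determined
by the norms of the transfer matrices along a sparse sequence. From now on,
\[
M_k=e^{\sqrt k},\qquad N_k=\lfloor e^{M_k}\rfloor ,
\]
so that $M_{k+1}/M_k\to1$ and $N_{k+1}/N_k\to\infty$.

\begin{lemma}\label{formula}
Let $f_k=2\ln\|T^E(N_k)\|$ and $g_k=\max_{j\le k}(M_j-f_j)_+$. For any potential
and Lebesgue a.e.\ $E$,
\[
\beta(E)=\liminf_{k\to\infty}\frac{g_k}{M_k+f_k}.
\]
\end{lemma}

\begin{proof}
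For a.e.\ $E$, the matrix elements $G(j,n)$ of $(H_0-E-i0)^{-1}$ exist and are
finite, where $H_0$ is \eqref{H} with $\theta=0$. We have $G(j,n)=p(j)u(n)$ for
$j\le n$, where $p$ and $u$ solve \eqref{difference} with
\[
p(0)=0,\quad p(1)=1,\qquad u(0)=-1,\quad u(1)=G(1,1).
\]
By subordinacy theory \cite{subord,jit-last}, if $G(1,1)$ is real then $u$ is
subordinate. If it is not real, then no solution is subordinate and
$\|u\|_L/\|p\|_L$ is bounded above and below. In either case,
\begin{equation}\label{beta-up}
\beta(E)=\liminf_{L\to\infty}\frac{\ln\|u\|_L}{\ln\|p\|_L}.
\end{equation}

Let $I$ be a bounded interval. Kolmogorov's inequality for Cauchy transforms of
finite measures gives
\[
\int_I|(\psi,(H_0-E-i0)^{-1}\delta_n)|^{1/2}dE\le C_I\|\psi\|^{1/2}.
\]
Take $\psi=\sum_{j\in J}\pm\delta_j$ for a finite set $J$ and average over the
signs. By Khintchine's inequality,
\[
\int_I\Big(\sum_{j\in J}|G(j,n)|^2\Big)^{1/4}dE\le C_I'\,|J|^{1/4}.
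\]
So, by the Borel--Cantelli lemma, for any given sequences $n_k$ and $J_k$ and
a.e.\ $E$,
\begin{equation}\label{green}
\sum_{j\in J_k}|G(j,n_k)|^2\le k^8|J_k|\qquad\text{for all large }k .
\end{equation}

Put $x_n=|p(n)|^2+|p(n+1)|^2$ and $y_n=|u(n)|^2+|u(n+1)|^2$. The Wronskian identity
$p(n)u(n+1)-p(n+1)u(n)=1$ gives $x_ny_n\ge1$. It also shows that for $j\le n$,
\[
x_jy_n\le C_0\Big(1+\sum_{j'=j}^{j+1}\sum_{n'=n}^{n+1}|G(j',n')|^2\Big).
\]
Write $o$ for terms that are $o(M_k)$. Since $G$ is symmetric and $x_1\ge1$,
finitely many applications of \eqref{green} show that for a.e.\ $E$,
\begin{gather*}
y_{N_k}\le e^{o},\qquad x_{N_k}y_{N_k}\le e^{o},\\
y_{N_k}\sum_{n\le N_k}x_n\le e^{M_k+o},\qquad
x_{N_{k-1}}\sum_{N_{k-1}<n\le N_k}y_n\le e^{M_k+o}.
\end{gather*}
Now $\|T^E(n)\|^2$ is comparable to $x_n+y_n$, with constants depending on $E$. So
the first line and $x_ny_n\ge1$ give
\[
\ln x_{N_k}=f_k+o,\qquad\ln y_{N_k}=-f_k+o .
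\]
Let $X_k$ and $Y_k$ be the sums of $x_n$ and $y_n$ over $N_{k-1}<n\le N_k$. By the
Cauchy--Schwarz inequality, $X_kY_k\ge(N_k-N_{k-1})^2=e^{2M_k+o}$. Together with the
second line, this yields
\begin{gather*}
M_k+f_{k-1}+o\le\ln X_k\le\ln\sum_{n\le N_k}x_n\le M_k+f_k+o,\\
M_k-f_k+o\le\ln Y_k\le M_k-f_{k-1}+o .
\end{gather*}
Summing the bounds on $Y_j$ over $j\le k$ gives
\[
g_k+o\le\ln\sum_{n\le N_k}y_n\le g_{k-1}+o ,
\]
and in particular $g_k=g_{k-1}+o$. Hence the quotient in \eqref{beta-up} is at
least $(g_k+o)/(M_k+f_k+o)$ for $N_{k-1}<L\le N_k$. For $L=N_{k+1}+1$ it is at most
an expression of the same form. Since $f_k\ge0$ and $0\le g_k\le M_k$, the error
terms do not affect the lower limit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{dimension-stability}]
By \eqref{variance}, Theorem~\ref{growth-stability} applies to the sequences $M_k$,
$N_k$. Fix $\omega$ for which its conclusion holds, and apply Lemma~\ref{formula}
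to both $b$ and $b+\ti b_\omega$. For a.e.\ $E$ there are two possibilities. If
$f_k/M_k$ is unbounded, then so is $f_{k,\omega}/M_k$. Since $g_k$ and
$g_{k,\omega}$ are at most $M_k$, we get $\beta(E)=\beta_\omega(E)=0$. If $f_k/M_k$
is bounded, then $f_{k,\omega}=f_k+o(M_k)$. Hence $g_{k,\omega}=g_k+o(M_k)$, and
again $\beta_\omega(E)=\beta(E)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{measures}]
Almost surely, the set where $\alpha_\omega\ne\alpha$ has Lebesgue measure zero. By
spectral averaging it has $\mu_{\omega,\theta}$-measure zero for a.e.\ $\theta$,
and \eqref{measure-conclusion} follows from \eqref{JL}. The function
$\alpha_\omega$ does not depend on $\ti b_\omega(1)$, and a change in
$\ti b_\omega(1)$ amounts to a change in $\tan\theta$. So when $\ti b_\omega(1)$ has
a density, we may fix $\theta$ and average over this variable instead.
\end{proof}

\section{An Application of Theorem~\ref{dimension-stability} to Sparse Potentials}

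Sparse potentials provide the standard explicit examples of spectral measures of
fractional dimension. We recall two families, one bounded and one unbounded.

\begin{proposition}[Zlato\v s \cite{zlatos}]\label{zlatos}
Let $I\subset(-2,2)$ be a closed interval. Let $b(n)=v$ if $n=\gamma^j$ for some
$j\ge1$, and $b(n)=0$ otherwise. Suppose that $v\ne0$ is small enough, and that the
integer $\gamma$ is large enough in terms of $I$ and $v$. Then there are
$0<\alpha_1\le\alpha_2<1$ such that, for a.e.\ $\theta$, we have
$\alpha_1\le\dim_{\mu_\theta}\le\alpha_2$ at $\mu_\theta$-a.e.\ point of $I$.
\end{proposition}

\begin{proposition}[Jitomirskaya--Last \cite{jit-last}]\label{barriers}
Let $0<\alpha_0<1$ and $L_j=2^{(j^j)}$. Let $b(L_j)=L_j^{(1-\alpha_0)/(2\alpha_0)}$,
and $b(n)=0$ at all other sites. Then, for a.e.\ $\theta$, we have
$\dim_{\mu_\theta}=\alpha_0$ at $\mu_\theta$-a.e.\ point of $(-2,2)$.
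\end{proposition}

\begin{theorem}\label{sparse}
Let $\ti b_\omega(n)=n^{-s}X_\omega(n)$, where $s>1/2$ and the $X_\omega(n)$ are
i.i.d.\ with mean zero, finite variance and an absolutely continuous law. Fix any
$\theta$. Then, almost surely:
\begin{enumerate}
\item For the potentials of Proposition~\ref{zlatos},
$\alpha_1\le\dim_{\mu_{\omega,\theta}}\le\alpha_2$ at $\mu_{\omega,\theta}$-a.e.\
point of $I$.
\item For the potentials of Proposition~\ref{barriers},
$\dim_{\mu_{\omega,\theta}}=\alpha_0$ at $\mu_{\omega,\theta}$-a.e.\ point of
$(-2,2)$.
\end{enumerate}
In both cases, the interval lies in the spectrum of the perturbed operator, and the
spectrum there is purely singular continuous.
\end{theorem}

\begin{remark}
For the first family, Breuer--Last \cite{breuer-last} proved stability when
$s>\frac12+\frac{4\beta_2}{1-2\beta_2}-2\beta_1$, where
$\beta_1<\beta_2<\frac12$ are the exponents in Zlato\v s's pointwise bounds on the
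solutions. No such bounds are needed here.
\end{remark}

\begin{proof}
By \eqref{JL} and spectral averaging, the two propositions say that
$\alpha(E)\in[\alpha_1,\alpha_2]$ for Lebesgue a.e.\ $E\in I$, and that
$\alpha(E)=\alpha_0$ for Lebesgue a.e.\ $E\in(-2,2)$, respectively. Averaging over
$\ti b_\omega(1)$ shows that $\mu_{\omega,\theta}$ almost surely gives no weight to
the exceptional null sets. So (1) and (2) follow from Corollary~\ref{measures}. A
measure whose local dimension lies strictly between $0$ and $1$ almost everywhere is
singular continuous. Finally, both potentials vanish on arbitrarily long intervals,
so their essential spectra contain $[-2,2]$. This persists under the perturbation,
because $\sum\ti b_\omega(n)^2<\infty$ almost surely.
\end{proof}

\end{document}
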